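\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,mathtools,cite}

\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\vm}[1]{\mathbf{#1}}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{$K$--User Interference Channel with Backhaul Cooperation:
A Short Proof of the DoF vs.\ Backhaul Load Trade--Off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Kananian,
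Maddah-Ali and Khalaj on the degrees of freedom (DoF) of the multiple-antenna $K$--user
interference channel with a rate-limited backhaul. The converse consists of one linear
identity, one use of Fano's inequality, and an average over subsets of users. It treats
transmitters and receivers cooperation, and even and odd $K$, at the same time. For the
achievability, we prove the required interference alignment result by a union bound over
random modulation weights, so that no Diophantine approximation is needed. A small change in
the converse also tightens the upper bound for odd $K$.
\end{abstract}

\begin{IEEEkeywords}
Backhaul Cooperation, Degrees of Freedom, Interference Alignment, Genie-Aided Converse.
\end{IEEEkeywords}

\section{Introduction}

Base stations that are joined by a wired backhaul can spend backhaul bits to remove
interference from their wireless links. At high power $P$, the exchange rate is described by
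the function $\DoF^*(\alpha)$, the best rate per user that a backhaul load of $\alpha$ per
user can support, both in units of $\log P$.

In~\cite{wangRx,wangTx}, Wang and Tse determine the capacity of the two--user single-antenna
channel within a constant gap, for cooperating receivers and for cooperating transmitters.
Their results give $\DoF^*(\alpha)=\min\{1,\frac{1+\alpha}{2}\}$. Cooperating receivers with
several antennas are treated in~\cite{ashraphijuo}. In~\cite{ntranos}, Ntranos, Maddah-Ali
and Caire formulate the $K$--user problem and show that the two--user formula persists for
$K=3$.

In~\cite{kananian}, which extends~\cite{kananianISIT}, Kananian, Maddah-Ali and Khalaj
determine $\DoF^*(\alpha)$ for every even $K$ and any number $M$ of antennas per node. For odd
$K$, they give bounds whose gap vanishes as $K$ grows. Their converse reduces the network to
two multiple-antenna users. The two--user bound is derived by a separate chain of inequalities
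for each side of cooperation. It is then evaluated by means of Gaussian extremality for
conditional entropy, concavity in the covariance, matrix monotonicity, and asymptotic formulas
for log-determinants. Their achievability quotes real interference
alignment~\cite{motahari,maddah}, which rests on Khintchine--Groshev type theorems on
manifolds.

In this paper, we prove the same theorem with elementary tools. The only outside facts that we
use are Fano's inequality, the basic rules for entropy, the Gaussian maximum-entropy bound,
and the law of large numbers. There are two simplifications.

For the converse, we build a single decoder for all $K$ messages. It sees the outputs of half
of the receivers, the backhaul messages entering that half, and a linear combination of
noises. Bounding the information in these three items gives the result, with no optimization
over covariance matrices. The use of balanced cuts, and of an average over them, is
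from~\cite{kananian}. Rebuilding unseen outputs from a combination of noises is the idea of
the Dynamic-MAC Lemma of Lapidoth, Levy, Shamai and Wigger~\cite{lapidoth}. Wigger, Timo and
Shamai~\cite{wigger} use a related argument, with the users split into odd and even indices,
for conferencing in Wyner's network.

For the achievability, we time-share between alignment and centralized processing, as
in~\cite{ntranos,kananian}. The alignment alphabet is built from monomials in the channel
gains, as in~\cite{cadambe,motahari}, and the antennas are treated as separate users, as
in~\cite{ghasemi}. Each input is a weighted sum of many digits from this alphabet, as in the
work of Wu, Shamai and Verd\'u~\cite{wu} and of Stotz and B\"olcskei~\cite{stotz}. There the
weights are the powers of one number, and the analysis needs Diophantine approximation or
Hochman's theorem on self-similar measures~\cite{hochman}. We draw the weights independently
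at random, after which a union bound gives the minimum distance. We are not aware of an
earlier use of this step for the constant interference channel.

The paper has the following structure. Section~\ref{sec:model} recalls the model and
Section~\ref{sec:main} states the results. Section~\ref{sec:cut} proves a bound for two groups
of users, and Section~\ref{sec:proof} completes the proof of the main theorem.
Section~\ref{sec:odd}, on which nothing else depends, tightens the bound for odd $K$.

\section{Problem Formulation}\label{sec:model}

We use the fully connected model of~\cite{kananian}. There are $K\ge2$ transmitter--receiver
pairs, and every node has $M$ antennas. In slot $t=1,\dots,n$, receiver $i$ observes
\begin{align*}
\vm{y}_i(t)=\sum_{j=1}^K\vm{H}_{ij}\vm{x}_j(t)+\vm{z}_i(t).
\end{align*}
The noise entries are i.i.d.\ $\mathcal{CN}(0,1)$, and the inputs satisfy
$\frac1n\sum_t\|\vm{x}_j(t)\|^2\le P$. The messages $W_1,\dots,W_K$ are independent of each
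other and of the noise, and $W_i$ is uniform on a set of size $2^{nR_i}$. We write
$R_\Sigma=\sum_iR_i$. Logarithms are to base two.

The matrix $\vm{H}=[\vm{H}_{ij}]\in\mathbb{C}^{KM\times KM}$ is constant in time and known to
all nodes. Its entries are drawn independently from a continuous distribution. Each entry
therefore almost surely avoids the countably many numbers that are algebraic over the field
generated by the preceding entries. Hence, with probability one,
\begin{align}\label{eq:generic}
\text{the entries of $\vm{H}$ are algebraically independent over $\mathbb{Q}$.}
\end{align}
We fix any such $\vm{H}$. Every square submatrix of $\vm{H}$ is invertible, since its
determinant is a nonzero integer polynomial in the entries.

The nodes on one side are joined pairwise by noiseless links. In round $t=1,\dots,n$, node $i$
sends node $j$ a message $m_{i\to j}(t)$ from a finite alphabet.

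\subsection{Receivers Cooperation}
The codeword of transmitter $i$ is a function of $W_i$. The message $m_{i\to j}(t)$ is a
function of the channel outputs and backhaul messages that receiver $i$ obtained before time
$t$. The estimate $\hat W_i$ is a function of everything that receiver $i$ obtains.

\subsection{Transmitters Cooperation}
The message $m_{i\to j}(t)$ is a function of $W_i$ and of the backhaul messages that
transmitter $i$ obtained before round $t$. Its codeword is a function of $W_i$ and of all the
backhaul messages it obtains. The estimate $\hat W_i$ is a function of the outputs of
receiver $i$.

\subsection{Capacity and DoF Region}
Let $P_e$ be the probability that $\hat W_i\ne W_i$ for some $i$. The link from $i$ to $j$ has
rate $R_b^{[i,j]}=\frac1nH(m_{i\to j}(1),\dots,m_{i\to j}(n))$, and the backhaul constraint is
\begin{align}\label{eq:budget}
\sum_{i\ne j}R_b^{[i,j]}\le KL .
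\end{align}
The capacity region is the closure of the set of rate vectors for which codes
satisfying~\eqref{eq:budget} have $P_e\to0$ as $n\to\infty$. Let $L=L(P)$ satisfy
$L(P)/\log P\to\alpha$. Then $\DoF^*(\alpha)$ is the supremum of
$\liminf_{P\to\infty}R_\Sigma/(K\log P)$ over rate vectors in the corresponding capacity
regions.

\section{Main Results}\label{sec:main}

Both theorems below hold for receivers cooperation and for transmitters cooperation, for all
$M\ge1$ and $\alpha\ge0$, and for every $\vm{H}$ satisfying~\eqref{eq:generic}. The first is
the main theorem of~\cite{kananian}.

\begin{theorem}[Kananian, Maddah-Ali and Khalaj]\label{thm:main}
For every $K\ge2$,
\begin{align}\label{eq:main}
\min\Big\{M,\ \frac12\Big(M+\frac{K}{2(K-1)}\alpha\Big)\Big\}
\le\DoF^*(\alpha)\le
\min\Big\{M,\ \frac{\ceil{K/2}}{K}\Big(M+\frac{\floor{K/2}}{K-1}\alpha\Big)\Big\}.
\end{align}
\end{theorem}

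\begin{remark}
For even $K$, the two sides of~\eqref{eq:main} are equal. For odd $K$, the right side is
$\min\{M,\frac{K+1}{2K}(M+\frac\alpha2)\}$. These are exactly the two parts
of~\cite[Theorem~1]{kananian}.
\end{remark}

\begin{theorem}\label{thm:odd}
For odd $K\ge3$,
\begin{align*}
\DoF^*(\alpha)\le\frac12\Big(M+\frac{K+1}{2(K-1)}\alpha\Big).
\end{align*}
\end{theorem}

\begin{remark}
This bound and the upper bound in~\eqref{eq:main} both reach $M$ at
$\alpha=\frac{2M(K-1)}{K+1}$, and Theorem~\ref{thm:odd} is strictly better for every smaller
$\alpha$. It is tight at $\alpha=0$, and for $K=3$, $M=1$ it is the bound of~\cite{ntranos}.
It does not close the gap for odd $K$ in general.
\end{remark}

\section{Two Groups of Users}\label{sec:cut}

For a set $\cS$ of users, $\vm{X}_\cS$, $\vm{Y}_\cS$ and $\vm{Z}_\cS$ denote the
$M|\cS|\times n$ matrices of their inputs, outputs and noises, and $W_\cS$ denotes their
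messages. We omit the subscript when $\cS$ contains all users. The submatrix of $\vm{H}$ from
the transmitters in $\cS$ to the receivers in $\cT$ is $\vm{H}_{\cT\cS}$.

\begin{lemma}\label{lem:cut}
There is a constant $c$, depending only on $\vm{H}$, with the following property. For every
code with $P\ge1$, and every partition of the users into sets $\cS$ and $\cT$ with
$0\le|\cS|\le|\cT|$,
\begin{align}\label{eq:cut}
(1-P_e)R_\Sigma\le M|\cT|\log P+\sum_{i\in\cS,\,j\in\cT}R_b^{[i,j]}+c .
\end{align}
\end{lemma}

\begin{proof}
Let $B$ collect the backhaul messages sent from $\cS$ to $\cT$. A group of cooperating nodes
can replay its part of the protocol, round by round, from its own data and the messages that
reach it from outside. So, for either side of cooperation,
\begin{align}\label{eq:replay}
\hat W_\cT\text{ is a function of }(\vm{Y}_\cT,B),\qquad
\vm{X}_\cT\text{ is a function of }(W_\cT,B).
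\end{align}
For the same reason, $\hat W$ is a function of $\vm{Y}$, and $\vm{X}$ is a function of $W$.

Since $|\cS|\le|\cT|$, the matrix $\vm{H}_{\cT\cS}$ has full column rank. Choose $\vm{A}$ with
$\vm{A}\vm{H}_{\cT\cS}=\vm{H}_{\cS\cS}$, and put $\vm{V}=\vm{Z}_\cS-\vm{A}\vm{Z}_\cT$. (If
$\cS$ is empty, so are $B$ and $\vm{V}$.) The input $\vm{X}_\cS$ cancels in
$\vm{Y}_\cS-\vm{A}\vm{Y}_\cT$, and so
\begin{align}\label{eq:identity}
\vm{Y}_\cS=\vm{A}\vm{Y}_\cT+(\vm{H}_{\cS\cT}-\vm{A}\vm{H}_{\cT\cT})\vm{X}_\cT+\vm{V}.
\end{align}

Consider a decoder that is given $(\vm{Y}_\cT,\vm{V},B)$. By~\eqref{eq:replay}, it computes
$\hat W_\cT$, and then computes $\vm{X}_\cT$ as if $\hat W_\cT=W_\cT$. It obtains $\vm{Y}_\cS$
from~\eqref{eq:identity}, and finally $\hat W$ from $\vm{Y}$. This decoder is correct whenever
the original code makes no error. Fano's inequality therefore gives
\begin{align}\label{eq:fano}
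(1-P_e)nR_\Sigma-1\le I(W;\vm{Y}_\cT,\vm{V},B)
\le H(B)+h(\vm{Y}_\cT,\vm{V})-h(\vm{Y}_\cT,\vm{V}\mid W).
\end{align}

We bound the three terms. First, $H(B)\le n\sum_{i\in\cS,j\in\cT}R_b^{[i,j]}$. Second, there
is $c_0$, depending only on $\vm{H}$, such that each row of $\vm{Y}_\cT$ has expected squared
norm at most $nc_0P$, and each row of $\vm{V}$ at most $nc_0$. For $\vm{Y}_\cT$ this follows
from the Cauchy--Schwarz inequality and the power constraint, however the inputs are
correlated. The Gaussian maximum-entropy bound, applied to each row, gives
\begin{align*}
h(\vm{Y}_\cT,\vm{V})\le nM|\cT|\log P+nKM\log(\pi ec_0).
\end{align*}
Third, since $W$ determines $\vm{X}$,
\begin{align*}
h(\vm{Y}_\cT,\vm{V}\mid W)=h(\vm{Z}_\cT,\vm{V})=h(\vm{Z}_\cT)+h(\vm{Z}_\cS)=nKM\log(\pi e).
\end{align*}
Substituting in~\eqref{eq:fano} proves~\eqref{eq:cut} with $c=1+KM\log c_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

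\subsection{Converse Proof}

Lemma~\ref{lem:cut} with $\cS=\emptyset$ gives $\DoF^*(\alpha)\le M$. Next, choose $\cT$
uniformly at random among the sets of $\ceil{K/2}$ users. A given link goes from $\cS$ to
$\cT$ with probability $\frac{\floor{K/2}\ceil{K/2}}{K(K-1)}$. Averaging~\eqref{eq:cut} and
using~\eqref{eq:budget}, we get
\begin{align*}
(1-P_e)R_\Sigma\le\ceil{K/2}\Big(M\log P+\frac{\floor{K/2}}{K-1}L\Big)+c .
\end{align*}
Let $n\to\infty$, divide by $K\log P$, and let $P\to\infty$. This proves the upper bound
in~\eqref{eq:main}.

\subsection{Achievable Schemes}

It is enough to design schemes for a single slot in which the noise is not too large. Below,
$P$ is large and the constants in $O(\cdot)$ do not depend on $P$.

\begin{definition}
A \emph{one-shot scheme} gives each user a symbol from an alphabet of size $q$. It uses the
channel once, with $\|\vm{x}_i\|^2\le P$, and sends $\beta$ bits in total in at most two
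backhaul rounds. For all values of the $K$ symbols, every receiver must recover its own symbol
whenever all noise entries have modulus less than $\log P$.
\end{definition}

\begin{lemma}\label{lem:outer}
A one-shot scheme yields the rate $(1-o(1))\log q-1$ for every user, with total backhaul rate
at most $\beta$.
\end{lemma}

This is the usual greedy construction of an outer code; the proof is in the Appendix.

\subsubsection{No Cooperation}
We regard the network as $N=KM$ single-antenna pairs with gains $h_{ab}$, $1\le a,b\le N$, and
construct a one-shot scheme with $\beta=0$.

\emph{The alphabet.} Fix an integer $r\ge2$, independent of $P$. Consider polynomials with
integer coefficients in the $\nu=N(N-1)$ cross gains $h_{ab}$, $a\ne b$.
By~\eqref{eq:generic}, distinct polynomials are distinct complex numbers. Let $\cF$ consist of
those whose exponents and coefficients all lie in $\{0,\dots,r-1\}$. Let $\cG$ consist of
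those whose exponents are at most $r$ and whose coefficients have absolute value less than
$Nr$. Put $\cD=\bigcup_a(h_{aa}\cG+\cG)$. Then
\begin{align*}
|\cF|=r^{r^\nu},\qquad |\cD|\le N(2Nr)^{2(r+1)^\nu},\qquad\text{so that}\qquad
\liminf_{r\to\infty}\frac{\log|\cF|}{\log|\cD|}\ge\frac12 .
\end{align*}
For any $f_1,f_1',\dots,f_N,f_N'\in\cF$ and any $a$,
\begin{align}\label{eq:align}
\sum_{b=1}^Nh_{ab}(f_b-f_b')\ \text{ lies in $\cD$, and is nonzero if $f_a\ne f_a'$.}
\end{align}
Indeed, both $f_a-f_a'$ and $\sum_{b\ne a}h_{ab}(f_b-f'_b)$ lie in $\cG$, and
by~\eqref{eq:generic} the gain $h_{aa}$ is not a ratio of elements of $\cG$.

\emph{The weights.} Let $d$ be the largest integer with $|\cD|^d\le P/(\log P)^7$. We claim
that there are complex numbers $\lambda_1,\dots,\lambda_d$, of modulus at most
$\rho=\sqrt P/(\log P)^2$, such that
\begin{align}\label{eq:distance}
\Big|\sum_{k=1}^d\lambda_k\delta_k\Big|\ge2\log P
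\qquad\text{for every nonzero }(\delta_1,\dots,\delta_d)\in\cD^d .
\end{align}
To see this, draw the $\lambda_k$ independently and uniformly from the disc of radius $\rho$.
Let $\gamma>0$ be the least modulus of a nonzero element of the finite set $\cD$. It does not
depend on $P$. Fix a vector with $\delta_k\ne0$ and condition on all weights except
$\lambda_k$. The inequality in~\eqref{eq:distance} then fails only if $\lambda_k$ falls in a
certain disc of radius at most $2(\log P)/\gamma$. By the union bound, \eqref{eq:distance}
fails with probability at most
\begin{align*}
|\cD|^d\Big(\frac{2\log P}{\gamma\rho}\Big)^2\le\frac{4}{\gamma^2\log P}<1,
\end{align*}
which proves the claim.

\emph{The scheme.} Transmit antenna $b$ holds digits $f_{b1},\dots,f_{bd}\in\cF$ and sends
$x_b=\sum_k\lambda_kf_{bk}$. Since $d\le\log P$, we have $|x_b|=O(d\rho)=o(\sqrt P)$, so the
power constraint holds. The noiseless output of receive antenna $a$ is
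$\sum_k\lambda_k\sum_bh_{ab}f_{bk}$. By~\eqref{eq:align} and~\eqref{eq:distance}, two choices
of all the digits that differ in $(f_{a1},\dots,f_{ad})$ give noiseless outputs at least
$2\log P$ apart. Hence the nearest noiseless output reveals $(f_{a1},\dots,f_{ad})$ whenever
$|z_a|<\log P$.

Each user has $M$ antennas, so
\begin{align*}
\log q=Md\log|\cF|=\Big(M\,\frac{\log|\cF|}{\log|\cD|}-o(1)\Big)\log P .
\end{align*}
By Lemma~\ref{lem:outer}, for every $\epsilon>0$ a suitable $r$ achieves $\frac M2-\epsilon$
DoF per user without using the backhaul.

\subsubsection{Centralized Processing}
Let $g=(\log P)^2$, and let $\cX$ be the square grid of complex numbers whose real and
imaginary parts lie in $\{g,2g,\dots,\floor{\sqrt P/g^2}g\}$. Its points are at least $g$
apart and have modulus $o(\sqrt P)$, and $(1-o(1))\log P\le\log|\cX|\le\log P$. User $i$ holds
a symbol $\vm{s}_i\in\cX^M$, and $\vm{s}$ denotes the stacked vector of all symbols.

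Let $\Lambda$ be the set of Gaussian integers of modulus at most $\sqrt{P/M}$, so that
$|\Lambda|=O(P)$. Let $Q(\cdot)$ replace each entry of a vector by a nearest point of
$\Lambda$. It moves an entry of modulus $o(\sqrt P)$ by at most one. In the two estimates
below, all noise entries have modulus less than $\log P$.

\begin{itemize}
\item \emph{Receivers cooperation.} The input is $\vm{x}=\vm{s}$. Each receiver $i\ne1$ sends
$Q(\vm{y}_i)$ to receiver~1, which computes
\begin{align*}
\vm{H}^{-1}Q(\vm{y})=\vm{s}+\vm{H}^{-1}\big(\vm{z}+Q(\vm{y})-\vm{y}\big)=\vm{s}+O(\log P).
\end{align*}
It rounds each entry to $\cX$ and returns the $i$th block to receiver $i$.

\item \emph{Transmitters cooperation.} Each transmitter $i\ne1$ sends $\vm{s}_i$ to
transmitter~1, which computes $\vm{x}=Q(\vm{H}^{-1}\vm{s})$ and returns $\vm{x}_i$ to
transmitter $i$. The output is
\begin{align*}
\vm{y}=\vm{s}+\vm{z}+\vm{H}\big(\vm{x}-\vm{H}^{-1}\vm{s}\big)=\vm{s}+O(\log P),
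\end{align*}
and each receiver rounds its entries to $\cX$.
\end{itemize}
In both cases the power constraint holds, and the rounding is correct because the error
$O(\log P)$ is less than $g/2$. There are $2(K-1)$ backhaul messages. Each lies in $\cX^M$ or
$\Lambda^M$, and so takes at most $M\log P+O(1)$ bits. By Lemma~\ref{lem:outer}, we achieve
$M$ DoF per user with a backhaul load of at most $\alpha_0=\frac{2M(K-1)}{K}$.

\subsubsection{Time-Sharing}
Use centralized processing in a fraction $\theta$ of the slots and alignment in the rest. If
$\theta=0$ or $\theta<\min\{1,\alpha/\alpha_0\}$, then~\eqref{eq:budget} holds for large $P$,
and we achieve $\theta M+(1-\theta)(\frac M2-\epsilon)$ DoF per user. Taking the supremum over
$\theta$ and $\epsilon$ gives
\begin{align*}
\DoF^*(\alpha)\ge\frac M2\Big(1+\min\Big\{1,\frac{\alpha}{\alpha_0}\Big\}\Big),
\end{align*}
which is the lower bound in~\eqref{eq:main}. This completes the proof of
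Theorem~\ref{thm:main}.\hfill$\square$

\section{Odd Number of Users}\label{sec:odd}

To prove Theorem~\ref{thm:odd}, we remove one user by revealing its message. The same device
is used in~\cite{ntranos} to isolate a pair of users.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $K=2m+1$, and partition the users into $\cS$, $\cT$ and $\{u\}$ with $|\cS|=|\cT|=m$. For
receivers cooperation, let $B$ consist of $W_u$ and the backhaul messages entering $\cT$. For
transmitters cooperation, let $B$ consist of $W_u$ and the backhaul messages leaving $\cS$.
Either way, $B$ involves $m(m+1)$ links, $\hat W_\cT$ is a function of $(\vm{Y}_\cT,B)$, and
$\vm{X}_{\cS^c}$ is a function of $(W_\cT,B)$. With
$\vm{A}=\vm{H}_{\cT^c\cS}\vm{H}_{\cT\cS}^{-1}$ and $\vm{V}=\vm{Z}_{\cT^c}-\vm{A}\vm{Z}_\cT$,
the identity~\eqref{eq:identity} becomes
\begin{align*}
\vm{Y}_{\cT^c}=\vm{A}\vm{Y}_\cT+(\vm{H}_{\cT^c\cS^c}-\vm{A}\vm{H}_{\cT\cS^c})\vm{X}_{\cS^c}+\vm{V}.
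\end{align*}
So $(\vm{Y}_\cT,\vm{V},B)$ again suffices to decode all messages, and~\eqref{eq:fano} holds.
The two differential entropies are bounded as before, while $\frac1nH(B)$ is at most $R_u$
plus the rates of the $m(m+1)$ links. Averaging over a uniformly random partition, we get
\begin{align*}
\Big(1-P_e-\frac1K\Big)R_\Sigma\le mM\log P+\frac{m(m+1)}{K-1}L+O(1).
\end{align*}
Letting $n\to\infty$ and then $P\to\infty$ gives
$2m\,\DoF^*(\alpha)\le mM+\frac{m+1}{2}\alpha$, which is the claim.
\end{proof}

\appendix[Proof of Lemma~\ref{lem:outer}]

Let $p>0$ be the probability that some noise entry in a given slot has modulus at least
$\log P$. Then $p\to0$ as $P\to\infty$. Following Gilbert~\cite{gilbert}, choose $q$-ary words
of length $n$ greedily, at pairwise Hamming distance greater than $4pn$. Each chosen word
excludes at most $2^nq^{4pn}$ words, so we obtain a code of rate at least $(1-4p)\log q-1$.

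Every user encodes its message with this code, and the one-shot scheme is run on each of the
$n$ coordinates. By the law of large numbers, with probability tending to one as
$n\to\infty$, at most $2pn$ slots have a noise entry of modulus at least $\log P$. In that
event every receiver has at most $2pn$ wrong symbols and decodes correctly.

The backhaul messages of the $n$ slots are sent together. Cooperating transmitters use rounds
$1$ and $2$. Cooperating receivers use rounds $n+1$ and $n+2$, during two appended idle slots
that do not affect the limiting rate. The entropies of the links sum to at most $n\beta$.
\hfill$\square$

\end{document}
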